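\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\setlist{wide}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
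\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Cremona groups have no small subgroups]{Real and complex Cremona groups have no small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of birational transformations of a real or complex variety has no small subgroups in the Euclidean topology. For Cremona groups this answers a question of Bergner and Zimmermann. The neighbourhood of the identity is explicit and involves no bound on degrees: its elements are Lipschitz-close to the identity on a fixed proportion $\theta>3/4$ of a ball. The constant $3/4$ cannot be lowered. Over a $p$-adic field we construct an open torsion-free subgroup. We also show that the least distance from the identity to a complex Cremona transformation of degree $d$ and order $D$ is $1/(D\sqrt d)$, up to absolute constants.
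\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a local field and let $\Bir(\p^n_\k)$ be the Cremona group, whose elements are the birational self-maps of $\p^n_\k$. Blanc and Furter turned it into a Hausdorff topological group by means of the Euclidean topology \cite[Section 5]{BF13}. For $n\geq2$ this group is neither locally compact nor first-countable. Schaffler has recently extended the construction to the group $\Bir(X)$ of any geometrically integral projective $\k$-variety \cite[Theorem A]{Sch26}; we recall the definition in Section~\ref{sec:topology}. Throughout the article, $X$ denotes such a variety and $n\geq1$ its dimension.

A topological group \emph{has no small subgroups} if $\{\id\}$ is the only subgroup inside some neighbourhood of the identity. By the solution of Hilbert's fifth problem, this property characterises real Lie groups among locally compact groups \cite{Y53}. It also holds for countable direct limits of Lie groups, see \cite{G07}. Bergner and Zimmermann asked whether it holds for Cremona groups, and proved two statements about sequences \cite[Theorems 1.1 and 1.2]{BeZ21}. In characteristic zero, a sequence in $\Bir(\p^n_\k)$ of bounded order that tends to $\id$ is eventually trivial. Over $\R$ and $\C$, so is a sequence of subgroups that tends to $\id$. A convergent sequence has bounded degree, while for $n\geq2$ no neighbourhood of $\id$ does, and the question itself was left open. We answer it for all varieties.

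\begin{theorem}\label{thm:nss}
Let $\k=\R$ or $\k=\C$. Then $\Bir(X)$ has no small subgroups in the Euclidean topology. In particular, $\Bir(\p^n_\k)$ has no small subgroups.
\end{theorem}

The proof exhibits a large neighbourhood. Let $B\subset\k^n\subset\p^n(\k)$ be a non-empty bounded open set and let $\theta,\eps\in(0,1)$. Denote by $U_B(\theta,\eps)$ the set of $f\in\Bir(\p^n_\k)$ that are regular on some compact set $E\subset B$ with
\begin{equation}\label{eq:U}
\vol(E)>\theta\vol(B),\qquad f(E)\subset B,\qquad \Lip_E(f-\id)<\eps .
\end{equation}
Here $\Lip_E(u)$ is the supremum of $|u(x)-u(y)|/|x-y|$ over distinct $x,y\in E$. The set $E$ depends on $f$ and may be totally disconnected, and nothing is asked of $f$ outside $E$.

\begin{theorem}\label{thm:sharp}
Let $\k=\R$ or $\k=\C$, and let $N=\dim_\R\k^n$. The set $U_B(\theta,\eps)$ is an open neighbourhood of $\id$ in $\Bir(\p^n_\k)$, and the following hold.
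\begin{enumerate}
\item\label{sharp1} If $\theta\geq\frac34+(N+1)\eps$, then every $f\neq\id$ has a positive iterate outside $U_B(\theta,\eps)$.
\item\label{sharp2} If $\theta<\frac34$ and $n\geq2$, then $U_B(\theta,\eps)$ contains a non-trivial finite subgroup, however small $\eps$ is.
\end{enumerate}
\end{theorem}

We do not treat the borderline value $\theta=\frac34$. Part~\ref{sharp1} holds in every chart of every variety (Section~\ref{ss:proofnss}). It can be seen as a measurable relative of Newman's theorem, which forbids a non-trivial finite group of homeomorphisms of a connected manifold to have only very small orbits \cite{N31}. Our proof uses ergodic theory. The constant is the one known from the problem of carries: in a large finite set of real numbers, asymptotically at most three quarters of the pairs have their sum in the set \cite[Proposition 2.1]{DSS14}.

Compact subgroups of real and complex Cremona groups were shown to be Lie groups in \cite{BeZ21}. Theorem~\ref{thm:nss} gives more.

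\begin{corollary}\label{cor:lie}
Let $\k=\R$ or $\k=\C$. A locally compact group with a continuous injective homomorphism to $\Bir(X)$ is a real Lie group.
\end{corollary}

Over a non-Archimedean field, the translations already provide small subgroups of $\Bir(\p^n_\k)$. One can then only hope to control torsion, as for analytic groups over such fields \cite[Part II, Chapter IV]{Se92}. This is indeed possible.

\begin{theorem}\label{thm:padic}
Let $\k$ be a non-Archimedean local field of residue characteristic $p$. Then $\Bir(X)$ has an open subgroup in which the order of every torsion element is a power of $p$. If $\mathrm{char}(\k)=0$, then $\Bir(X)$ has an open torsion-free subgroup.
\end{theorem}

Thus over a finite extension of $\Q_p$, the bound on the orders in \cite[Theorem 1.1]{BeZ21} can be dropped. In characteristic $p$, that theorem holds for all orders prime to $p$, and translations show that it fails for the order $p$. Our open subgroups are congruence subgroups, and their torsion is handled as in Minkowski's lemma. The absence of torsion prime to $p$ is close to a result of Chen, Ji and Stapleton on the kernel of the specialisation homomorphism \cite[Proposition 2.1]{CJS22}. The main additional point is that the subgroups are open.

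Finally, we make \cite[Theorem 1.1]{BeZ21} effective. Let $F=(F_0,\dots,F_n)$ be a non-zero tuple of forms of degree $d$ in $x=(x_0,\dots,x_n)$. If $\k=\C$, let $\|F\|$ be the maximum of the Hermitian norm $|F(x)|$ on the unit sphere. If $\k$ is non-Archimedean, let $\|F\|$ be the largest absolute value of a coefficient. The tuples that represent the identity are the $Hx=(Hx_0,\dots,Hx_n)$ with $H\neq0$, so we measure the distance to the identity by
\[
\delta(F)=\min\left\{\frac{\|F-Hx\|}{\|F\|}\ \middle|\ H\in\k[x_0,\dots,x_n]_{d-1}\right\}.
\]

\begin{theorem}\label{thm:effective}
Let $n,D\geq2$ and $d\geq1$. Let $F$ be a tuple of forms of degree $d$, possibly with a common factor, that represents an element of order $D$ of $\Bir(\p^n_\k)$.
\begin{enumerate}
\item\label{eff1} If $\k=\C$, then $\delta(F)>\dfrac{1}{6D\sqrt d}$. Some such $F$ without common factor has $\delta(F)<\dfrac{2\pi}{D\sqrt d}$.
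\item\label{eff2} Suppose that $\k$ is non-Archimedean and that $D\neq0$ in $\k$. Let $\zeta\in\bar\k$ be a primitive $D$-th root of unity. Then $\delta(F)\geq|\zeta-1|$. If $\zeta\in\k$, equality holds for some such $F$ without common factor.
\end{enumerate}
\end{theorem}

\section{The Euclidean topology}\label{sec:topology}

\subsection{Morphisms and open sets}

\begin{definition}\label{def:morphism}
Let $A$ be a $\k$-variety and let $W,W'\subset A\times X$ be dense open subsets that surject onto $A$. An isomorphism $W\to W'$ of the form $(a,x)\mapsto(a,f_a(x))$ yields a map $A(\k)\to\Bir(X)$, $a\mapsto f_a$, called a \emph{morphism}. A subset of $\Bir(X)$ is \emph{open in the Euclidean topology} if its preimage under every morphism is open in the Euclidean topology of $A(\k)$.
\end{definition}

With this topology, $\Bir(X)$ is a Hausdorff topological group \cite[Theorem A]{Sch26}. For $X=\p^n_\k$ it is the topology of Blanc and Furter. Indeed, theirs is the finest one for which the maps $\pi_d\colon H_d(\k)\to\Bir(\p^n_\k)$ are continuous, where $H_d$ parametrises the tuples of degree $d$ defining birational maps. The $\pi_d$ are morphisms \cite[Lemma 2.4]{BF13}, and all morphisms are continuous for that topology \cite[Lemma 2.11]{BlZ18}.

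\begin{remark}\label{rmk:complexify}
If $\k=\R$, the inclusion $\Bir(X)\hookrightarrow\Bir(X_\C)$ is continuous. This is because a morphism $A(\R)\to\Bir(X)$ extends by base change to a morphism $A(\C)\to\Bir(X_\C)$.
\end{remark}

\subsection{Open sets defined by a Lipschitz condition}

Let $\k=\R$ or $\k=\C$ and identify $\k^n$ with $\R^N$. The smooth $\k$-points of $X$ form a real manifold $X_{\mathrm{sm}}(\k)$ of dimension $N$, which meets every proper Zariski closed subset of $X$ in a Lebesgue null set.

\begin{definition}
A \emph{chart} is a non-empty open subset $B\subset X_{\mathrm{sm}}(\k)$, identified with a bounded open subset of $\k^n$ by a $\k$-analytic isomorphism. We scale the Lebesgue measure so that $\vol(B)=1$. For $\theta,\eps\in(0,1)$, let $U_B(\theta,\eps)$ be the set of $f\in\Bir(X)$ that are regular on a compact set $E\subset B$ satisfying \eqref{eq:U}.
\end{definition}

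\begin{remark}\label{rmk:C1}
Let $E\subset\R^N$ be compact and let $E_r$ be its closed $r$-neighbourhood. A map $u$ of class $C^1$ near $E_r$ satisfies
\[
\Lip_E(u)\leq\max_{E_r}\|Du\|+\tfrac2r\max_E|u| .
\]
The first term accounts for pairs of points at distance at most $r$, and the second for all other pairs.
\end{remark}

\begin{lemma}\label{lem:open}
The set $U_B(\theta,\eps)$ is an open neighbourhood of $\id$ in $\Bir(X)$.
\end{lemma}

\begin{proof}
It contains $\id$ by inner regularity of the Lebesgue measure. Consider a morphism $a\mapsto f_a$ as in Definition~\ref{def:morphism}. Let $a_0\in A(\k)$ be such that $f_{a_0}$ satisfies \eqref{eq:U} on a compact set $E$. The points $x$ with $(a_0,x)\notin W$ form a proper Zariski closed subset of $X$. Replacing $E$ by a compact subset of volume $>\theta$, we may therefore assume that $\{a_0\}\times E\subset W$.

The set of $(a,x)\in A(\k)\times B$ with $(a,x)\in W$ and $f_a(x)\in B$ is open. So it contains $A'\times O$ for some neighbourhoods $A'$ of $a_0$ and $O$ of $E$. On $A'\times O$, both $f_a(x)$ and $Df_a(x)$ are continuous in $(a,x)$. By Remark~\ref{rmk:C1}, $\Lip_E(f_a-f_{a_0})$ tends to $0$ as $a\to a_0$. Hence $f_a$ satisfies \eqref{eq:U} on $E$ for $a$ near $a_0$.
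\end{proof}

\section{Small subgroups over $\R$ and $\C$}\label{sec:nss}

In this section $\k=\R$ or $\k=\C$, $B$ is a chart of $X$, and $0<\eps<1$. For $D\in\{2,3,\dots,\infty\}$ and a bounded family $(a_j)_{1\leq j<D}$ of real numbers, put
\[
\Av(a_j)=\frac1{D-1}\sum_{j=1}^{D-1}a_j\ \text{ if }D<\infty,
\qquad
\Av(a_j)=\limsup_{m\to\infty}\frac1m\sum_{j=1}^{m}a_j\ \text{ if }D=\infty .
\]
By Fatou's lemma, $\Av(\int g_j)\leq\int\Av(g_j)$ for non-negative functions $g_j$ with a common integrable majorant.

\begin{proposition}\label{prop:average}
Let $f\in\Bir(X)$ have order $D\in\{2,3,\dots,\infty\}$. For $1\leq j<D$, let $E_j\subset B$ be a Borel set on which $f^j$ is regular, with $f^j(E_j)\subset B$ and $\Lip_{E_j}(f^j-\id)\leq\eps$. Then
\[
(1-\eps)^N\Av(\vol(E_j))\leq\tfrac34+\eps .
\]
\end{proposition}

We first prove a measure-preserving version, in two lemmas. The idea is to rank the points by their position in a random direction. A map that is almost a translation on a large set changes most ranks only a little. On the other hand, the ranks of a point and of a random iterate of it are essentially independent.

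We use two standard facts \cite[Theorems 2.21 and 6.2]{EW11}. By the mean ergodic theorem, the averages $\frac1m\sum_{j=1}^mV^j$ of a unitary operator $V$ converge strongly to the orthogonal projection onto its fixed vectors. By the ergodic decomposition theorem, a finite measure invariant under an automorphism of a standard Borel space is an integral of ergodic invariant probability measures.

\subsection{Measure-preserving transformations}

Define $\psi\colon[0,\infty)\to[0,\frac12]$ by
\[
\psi(s)=\frac{\frac12-s}{1-s}\ \text{ for } s\leq\tfrac12,\qquad \psi(s)=0\ \text{ for } s\geq\tfrac12 .
\]
This function is non-increasing and $2$-Lipschitz. We write $de$ for the uniform probability measure on the unit sphere of $\R^N$.

\begin{lemma}\label{lem:rank}
Let $\nu$ be a Borel probability measure on $\R^N$. For a unit vector $e$ put
\[
q_e(x)=\nu\{y\mid\langle e,y\rangle<\langle e,x\rangle\}.
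\]
Let $E$ be a Borel set and $g\colon E\to\R^N$ a map with $\Lip_E(g-\id)\leq\eps$, such that $\nu(g(S))=\nu(S)$ for all Borel sets $S\subset E$. Then
\[
\nu(E)\leq\frac12+\eps+\int\!\!\int_E\psi\big(|q_e(g(x))-q_e(x)|\big)\,d\nu(x)\,de .
\]
\end{lemma}

\begin{proof}
Put $\theta=\nu(E)$. The map $g$ is injective and preserves $\nu$, and the complements of $E$ and $g(E)$ have measure $1-\theta$. So for $x\in E$ the two numbers
\[
q_e(x)-\nu\{y\in E\mid\langle e,y-x\rangle<0\},\qquad
q_e(g(x))-\nu\{y\in E\mid\langle e,g(y)-g(x)\rangle<0\}
\]
lie in $[0,1-\theta]$. Let $b_e(x)$ be the measure of the set of $y\in E$ for which exactly one of $\langle e,y-x\rangle$ and $\langle e,g(y)-g(x)\rangle$ is negative. Then $|q_e(g(x))-q_e(x)|\leq1-\theta+b_e(x)$, and hence
\begin{equation}\label{eq:rank}
\psi\big(|q_e(g(x))-q_e(x)|\big)\geq\psi(1-\theta)-2b_e(x).
\end{equation}

For distinct $x,y\in E$, the angle $\alpha$ between $y-x$ and $g(y)-g(x)$ is at most $\arcsin\eps\leq\pi\eps/2$. The set of $e$ having a negative scalar product with exactly one of these vectors has measure $\alpha/\pi\leq\eps/2$. Fubini's theorem gives $\int\!\int_Eb_e(x)\,d\nu(x)\,de\leq\eps/2$. It remains to integrate \eqref{eq:rank} and to note that $\theta\psi(1-\theta)\geq\theta-\frac12$.
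\end{proof}

\begin{lemma}\label{lem:ergodic}
Let $T$ be an automorphism of a standard Borel space $Y$ whose orbits all have cardinality $D\in\{2,3,\dots,\infty\}$, and let $\nu$ be an ergodic invariant probability measure. Let $A\subset Y$ be a Borel set, identified with a Borel subset of $\R^N$. For $1\leq j<D$, let $E_j\subset A\cap T^{-j}(A)$ be a Borel set with $\Lip_{E_j}(T^j-\id)\leq\eps$. Then
\[
\Av(\nu(E_j))\leq\left(\tfrac34+\eps\right)\nu(A).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu(A)>0$. View $\nu_A=\nu|_A/\nu(A)$ as a probability measure on $\R^N$, define $q_e$ with respect to it, and put
\[
I_j(e)=\int_{A\cap T^{-j}(A)}\psi\big(|q_e(T^j(x))-q_e(x)|\big)\,d\nu_A(x).
\]
Lemma~\ref{lem:rank} gives $\nu_A(E_j)\leq\frac12+\eps+\int I_j(e)\,de$. It thus suffices to show that $\Av(I_j(e))\leq\frac14$ for almost every $e$.

{\bf Suppose that $D=\infty$.} Then $\nu$ has no atoms. Two distinct points are separated by $\langle e,\cdot\rangle$ for almost every $e$. By Fubini's theorem, for almost every $e$ the set $\{(x,y)\mid\langle e,x\rangle=\langle e,y\rangle\}$ is null for $\nu_A\otimes\nu_A$. For such an $e$, the image of $\nu_A$ under $\langle e,\cdot\rangle$ has no atoms, so $q_e$ is uniformly distributed on $[0,1]$.

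Let $\alpha,\beta$ be continuous functions on $[0,1]$. Since $\nu$ is ergodic, the mean ergodic theorem yields
\[
\lim_{m\to\infty}\frac1m\sum_{j=1}^m\int_{A\cap T^{-j}(A)}\alpha(q_e(x))\,\beta(q_e(T^j(x)))\,d\nu_A(x)=\nu(A)\int_0^1\alpha\int_0^1\beta .
\]
The function $\psi(|s-t|)$ on $[0,1]^2$ is a uniform limit of sums of products $\alpha(s)\beta(t)$. Therefore
\[
\Av(I_j(e))=\nu(A)\int_0^1\!\!\int_0^1\psi(|s-t|)\,ds\,dt=\nu(A)\int_0^12(1-s)\psi(s)\,ds=\frac{\nu(A)}4\leq\frac14 .
\]

{\bf Suppose that $D<\infty$.} Then $\nu$ is the uniform measure on one orbit, which meets $A$ in $s\leq D$ points. For almost every $e$, the values of $q_e$ at these points are $0,\frac1s,\dots,\frac{s-1}s$. Each ordered pair of distinct points of the orbit is of the form $(x,T^j(x))$ for exactly one $j$ with $1\leq j<D$. Hence
\[
\sum_{j=1}^{D-1}I_j(e)=\frac1s\sum_{i=1}^{s-1}2(s-i)\,\psi\Big(\frac is\Big)=\sum_{1\leq i\leq s/2}\Big(1-\frac{2i}s\Big).
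\]
The last sum equals $\frac{(s-1)^2}{4s}$ for odd $s$ and $\frac{s-2}4$ for even $s$. In both cases it is at most $\frac{D-1}4$.
\end{proof}

\subsection{Birational transformations}

A birational map need not preserve the volume. We produce an invariant measure from the mean ergodic theorem, and apply Lemma~\ref{lem:ergodic} to the superlevel sets of the density of the volume with respect to it.

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Extend $\vol$ from $B$ to a $\sigma$-finite measure $\lambda$ on $X_{\mathrm{sm}}(\k)$ whose null sets are the Lebesgue null sets. Let $Y$ be the set of $x\in X_{\mathrm{sm}}(\k)$ such that every $f^j$, $j\in\Z$, is a local isomorphism at $x$, and such that $f^j(x)\neq x$ whenever $f^j\neq\id$. It is an $f$-invariant Borel set. Its complement lies in a countable union of proper Zariski closed subsets, so it is null. The map $f$ is a Borel automorphism of $Y$ that preserves null sets in both directions, and all its orbits have cardinality $D$. We replace $B$ and $E_j$ by their intersections with $Y$.

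Define $J_j$ by $\lambda(f^j(S))=\int_SJ_j\,d\lambda$, and put $c=(1-\eps)^N$. The inverse of $f^j|_{E_j}$ is $(1-\eps)^{-1}$-Lipschitz, so
\begin{equation}\label{eq:jac}
J_j\geq c\quad\text{almost everywhere on }E_j .
\end{equation}
The operator $V\varphi=(\varphi\circ f)\sqrt{J_1}$ on $L^2(Y,\lambda)$ is unitary, and $V^j\varphi=(\varphi\circ f^j)\sqrt{J_j}$. The averages $\frac1m\sum_{j=1}^mV^j\mathbf 1_B$ converge in $L^2$ to a function $h\geq0$ with
\begin{equation}\label{eq:inv}
(h\circ f^j)^2J_j=h^2\quad\text{almost everywhere}.
\end{equation}
Thus $\mu=h^2\lambda$ is a finite $f$-invariant measure, possibly zero.

Let $Z=\{x\in B\mid h(x)=0\}$. We claim that
\begin{equation}\label{eq:Z}
\Av(\lambda(E_j\cap Z))=0 .
\end{equation}
If $D<\infty$, then $h\geq\frac1D\mathbf 1_B$ and $Z$ is null. If $D=\infty$, then \eqref{eq:jac} and $f^j(E_j)\subset B$ give $\sqrt c\,\lambda(E_j\cap Z)\leq\langle V^j\mathbf 1_B,\mathbf 1_Z\rangle$. The averages of the right-hand side tend to $\langle h,\mathbf 1_Z\rangle=0$. This proves \eqref{eq:Z}.

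Put $\rho=h^{-2}$ on $B\setminus Z$ and $\rho=0$ elsewhere, so that $\rho\mu$ is the restriction of $\lambda$ to $B\setminus Z$. For $t>0$ let
\[
A_t=\{\rho>t\}\subset B,\qquad E_{j,t}=E_j\cap A_t\cap f^{-j}(A_t).
\]
We have $\int_0^\infty\mu(A_t)\,dt=\int\rho\,d\mu\leq1$. By \eqref{eq:jac} and \eqref{eq:inv}, $\rho\circ f^j=J_j\rho\geq c\rho$ almost everywhere on $E_j\setminus Z$. Hence
\[
c\,\lambda(E_j\setminus Z)=c\int_{E_j}\rho\,d\mu\leq\int_{E_j}\min(\rho,\rho\circ f^j)\,d\mu=\int_0^\infty\mu(E_{j,t})\,dt .
\]
Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition. The functions $(\nu,t)\mapsto\nu(E_{j,t})$ have the integrable majorant $\nu(A_t)$. Applying Lemma~\ref{lem:ergodic} to each $\nu$ and each $A_t$, we obtain
\begin{align*}
c\Av(\lambda(E_j\setminus Z))&\leq\int_0^\infty\!\!\int\Av(\nu(E_{j,t}))\,d\tau(\nu)\,dt\\
&\leq\left(\tfrac34+\eps\right)\int_0^\infty\mu(A_t)\,dt\leq\tfrac34+\eps .
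\end{align*}
Together with \eqref{eq:Z}, this is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nss}}\label{ss:proofnss}

\begin{proof}[Proof of Theorem~\ref{thm:nss} and of Theorem~\ref{thm:sharp}\ref{sharp1}]
Let $B$ be a chart of $X$ and suppose that $\frac34+(N+1)\eps\leq\theta<1$. By Lemma~\ref{lem:open}, $U_B(\theta,\eps)$ is an open neighbourhood of $\id$. If it contained all positive iterates of some $f\neq\id$, Proposition~\ref{prop:average} would give
\[
\tfrac34+\eps\geq(1-\eps)^N\theta\geq(1-N\eps)\theta>\theta-N\eps\geq\tfrac34+\eps ,
\]
which is absurd. This proves Theorem~\ref{thm:sharp}\ref{sharp1}. It also proves Theorem~\ref{thm:nss} for $\k=\C$, since a complex variety always has a chart. The case $\k=\R$ follows by Remark~\ref{rmk:complexify}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
By Theorem~\ref{thm:nss}, some neighbourhood of $\id$ in $\Bir(X)$ contains no non-trivial subgroup. The same is true of its preimage under a continuous injective homomorphism. A locally compact group without small subgroups is a real Lie group \cite{Y53}.
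\end{proof}

\begin{remark}
Theorem~\ref{thm:nss} contains \cite[Theorem 1.2]{BeZ21}. It also contains the real and complex cases of \cite[Theorem 1.1]{BeZ21}: if $f_m\to\id$ and the orders are bounded, then the groups $\langle f_m\rangle$ eventually lie in any given neighbourhood of $\id$. Neither result was used above.
\end{remark}

\section{Elements of finite order}\label{sec:torsion}

\subsection{Elements of finite order over $\C$}

The next lemma is a discrete form of the principle that a vector field with a small Lipschitz constant has no short periodic orbits, compare \cite{Yo69}.

\begin{lemma}\label{lem:period}
Let $u$ be a holomorphic map from the ball $\{|z|<R\}\subset\C^n$ to $\C^n$ with $|u|\leq\beta$. Let $D\geq1$ be an integer with $D\beta<R$. If $f=\id+u$ satisfies $f^D=\id$ near $0$, then $u=0$.
\end{lemma}

\begin{proof}
Take $z_0$ close to $0$, with $|z_0|<(R-D\beta)/2$. The points $z_j=f^j(z_0)$ are defined for $j\leq D$, and $z_D=z_0$. Let $v=|u(z_i)|$ be the largest of the numbers $|u(z_j)|$. Two points of the cycle are at most $D/2$ steps apart, so their distance is at most $Dv/2\leq D\beta/2$. In particular, the cycle lies in the ball of radius $R/2$. On this ball, $u$ is $\frac{2\beta}R$-Lipschitz by Cauchy's estimate. Since $\sum_{j=0}^{D-1}u(z_j)=0$, we get
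\[
v=\Big|\frac1D\sum_{j=0}^{D-1}\big(u(z_i)-u(z_j)\big)\Big|\leq\frac{2\beta}R\cdot\frac{Dv}2=\frac{D\beta}R\,v .
\]
Hence $v=0$. So $u$ vanishes near $0$, and therefore everywhere.
\end{proof}

\begin{proposition}\label{prop:complexbound}
Let $F$ be a tuple of forms of degree $d$ that represents an element $f\in\Bir(\p^n_\C)$ of order $D\geq2$. Then $\delta(F)>1/(6D\sqrt d)$.
\end{proposition}

\begin{proof}
Suppose that $\delta:=\delta(F)\leq1/(6D\sqrt d)\leq\frac1{12}$. Write $F=Hx+G$ with $\|G\|=\delta\|F\|$, and note that $H\neq0$. After conjugating by a unitary matrix and rescaling $F$, we may assume that $\max_{|x|=1}|H(x)|=H(1,0,\dots,0)=1$. Then $\eta=\|G\|$ satisfies $\eta\leq\delta(1+\eta)$, so $\eta\leq\frac{12}{11}\delta\leq\frac1{11}$.

For $z\in\C^n$ put $h(z)=H(1,z)$. By homogeneity, $|h(z)|\leq(1+|z|^2)^{(d-1)/2}\leq\exp(d|z|^2/2)$. As $h(0)=1$, the differential of $h$ vanishes at $0$. With $a=\exp(-1/2)$, the function $ah$ maps the ball of radius $1/\sqrt d$ to the unit disc. So does $w=(ah-a)/(1-a^2h)$, which vanishes to order at least $2$ at $0$. The Schwarz lemma on the lines through $0$ gives $|w(z)|\leq d|z|^2$. On the ball of radius $R=1/(2\sqrt d)$ we thus have $|w|\leq\frac14$ and
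\[
|h|=\frac1a\left|\frac{a+w}{1+aw}\right|\geq\frac1a\cdot\frac{a-1/4}{1-a/4}>\frac23 .
\]

Write $G(1,z)=(g_0(z),g(z))\in\C\times\C^n$. For $|z|<R$ we have $|G(1,z)|\leq\eta\exp(1/8)$ and $\sqrt{1+|z|^2}\leq\exp(1/8)$. So on this ball $f$ is regular with values in the chart $x_0=1$, and the Cauchy--Schwarz inequality gives
\[
|f(z)-z|=\frac{|g(z)-g_0(z)z|}{|h(z)+g_0(z)|}\leq\frac{\eta\exp(1/4)}{\frac23-\frac1{11}\exp(1/8)}\leq\frac52\,\delta .
\]
Since $\frac52D\delta\leq\frac5{12\sqrt d}<R$, Lemma~\ref{lem:period} shows that $f=\id$, a contradiction.
\end{proof}

\subsection{Congruence subgroups over non-Archimedean fields}

Let $\k$ be a non-Archimedean local field and $K=\k(X)$. Choose a transcendence basis $t_1,\dots,t_n$ of $K$ over $\k$. We give $K_0=\k(t_1,\dots,t_n)$ the Gauss absolute value, whose value on a polynomial is the largest absolute value of a coefficient. It has finitely many extensions to the finite extension $K$ of $K_0$, and we fix one of them, denoted by $|\cdot|$. For $f\in\Bir(X)$ and $0<r\leq1$ put
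\[
\ell(f)=\sup_{\varphi\in K^*}\frac{|f^*\varphi-\varphi|}{|\varphi|}\in[0,\infty],\qquad\Gamma_r=\{f\in\Bir(X)\mid\ell(f)<r\}.
\]
If $\ell(f)<1$, then $f^*$ is an isometry of $K$. It follows that $\ell(f^{-1})=\ell(f)$ and $\ell(fg)\leq\max(\ell(f),\ell(g))$ for $f,g\in\Gamma_1$. So each $\Gamma_r$ is a subgroup.

\begin{proposition}\label{prop:congruence}
For $0<r\leq1$, the subgroup $\Gamma_r$ is open in $\Bir(X)$.
\end{proposition}

The proof rests on the following two lemmas.

\begin{lemma}\label{lem:continuous}
For each $\varphi\in K$, the map $\Bir(X)\to(K,|\cdot|)$, $f\mapsto f^*\varphi$, is continuous.
\end{lemma}

\begin{proof}
Consider a morphism $a\mapsto f_a$ as in Definition~\ref{def:morphism} and a point $a_0\in A(\k)$. Let $A'\subset A$ be an affine neighbourhood of $a_0$, and $X'\subset X$ a dense affine open set on which $\varphi$ is regular. The points $(a,x)\in W\cap(A'\times X')$ with $f_a(x)\in X'$ form a Zariski open set that meets $\{a_0\}\times X'$. It thus contains a principal open set $\{Q\neq0\}$, where $Q\in\mathcal O(A')\otimes_\k\mathcal O(X')$ and $Q(a_0,\cdot)\neq0$.

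After replacing $Q$ by a power, we can write $\varphi(f_a(x))=P(a,x)/Q(a,x)$ on this set, with $P\in\mathcal O(A')\otimes_\k\mathcal O(X')$. The maps $a\mapsto P(a,\cdot)$ and $a\mapsto Q(a,\cdot)$ from $A'(\k)$ to $K$ are continuous, being linear combinations of fixed elements of $K$ with continuous coefficients. Hence $f_a^*\varphi=P(a,\cdot)/Q(a,\cdot)$ is continuous near $a_0$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $f\in\Bir(X)$ satisfy $|f^*t_i-t_i|\leq\eta<1$ for all $i$. Then $|f^*\varphi-\varphi|\leq\eta|\varphi|$ for all $\varphi\in K_0$.
\end{lemma}

\begin{proof}
The $\varphi\in K^*$ with $|f^*\varphi/\varphi-1|\leq\eta$ form a multiplicative group, which contains $\k^*$ and the $t_i$. By the ultrametric inequality and the definition of the Gauss absolute value, it contains all non-zero polynomials in the $t_i$. Hence it contains $K_0^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
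The completion $\hat K$ of $K$ has finite dimension over the completion $\hat K_0$ of $K_0$, and has a basis $e_1,\dots,e_s$ contained in $K$. All norms on a finite-dimensional space over a complete field are equivalent. So there is $C\geq1$ with $\max_i|a_ie_i|\leq C|\sum_ia_ie_i|$ for all $a_i\in\hat K_0$. Let $S\subset K^*$ be a finite set that contains the $t_i$, the $e_i$ and, for each extension $|\cdot|'\neq|\cdot|$ of the Gauss absolute value to $K$, an element $b$ with $|b|'\neq|b|$. Fix $\eta>0$ with $C\eta<r$.

We claim that $f\in\Gamma_r$ as soon as $|f^*\varphi-\varphi|<\eta|\varphi|$ for all $\varphi\in S$. By Lemma~\ref{lem:gauss}, the absolute value $\varphi\mapsto|f^*\varphi|$ extends the Gauss absolute value. It agrees with $|\cdot|$ on $S$, so it equals $|\cdot|$. Thus $f^*$ is an isometry. For $\varphi=\sum_ia_ie_i$ with $a_i\in K_0$, Lemma~\ref{lem:gauss} and the condition on the $e_i$ give
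\[
|f^*\varphi-\varphi|\leq\eta\max_i|a_ie_i|\leq C\eta|\varphi| .
\]
These $\varphi$ are dense in $K$ and $f^*$ is continuous, so $\ell(f)\leq C\eta<r$, as claimed.

Now let $g\in\Gamma_r$. By Lemma~\ref{lem:continuous}, the $f$ with $|f^*\varphi-g^*\varphi|<\eta|\varphi|$ for all $\varphi\in S$ form an open neighbourhood of $g$. Since $g^*$ is an isometry, the claim applies to $fg^{-1}$ for each such $f$. Hence this neighbourhood lies in $\Gamma_r$.
\end{proof}

\begin{lemma}\label{lem:minkowski}
Let $f\in\Bir(X)$ have finite order $D\geq2$ with $D\neq0$ in $\k$, and let $\zeta\in\bar\k$ be a primitive $D$-th root of unity. Then $\ell(f)\geq|\zeta-1|$.
\end{lemma}

\begin{proof}
Put $\sigma=f^*$ and $r=|\zeta-1|$. Write $t^D-1=P(t)Q(t)$, where $P$ is the $D$-th cyclotomic polynomial. The field automorphisms $1,\sigma,\dots,\sigma^{D-1}$ are distinct, hence linearly independent, so $Q(\sigma)\neq0$. A non-zero element $\varphi$ of its image satisfies $P(\sigma)\varphi=0$.

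Any two primitive $D$-th roots of unity are powers of each other, so they have the same distance $r$ to $1$. The coefficients of $P(1+t)=\sum_{i=0}^mc_it^i$ therefore satisfy $|c_0|=r^m$ and $|c_i|\leq r^{m-i}$. If $\ell(f)<r$, then $|c_i(\sigma-1)^i\varphi|<|c_0\varphi|$ for all $i\geq1$. This contradicts $\sum_ic_i(\sigma-1)^i\varphi=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:padic} and~\ref{thm:effective}}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
The groups $\Gamma_r$ are open by Proposition~\ref{prop:congruence}. A root of unity $\zeta$ of prime order $q$ satisfies $|\zeta-1|=|q|^{1/(q-1)}$, and this equals $1$ if $q\neq p$. By Lemma~\ref{lem:minkowski}, $\Gamma_1$ has no element of prime order $q\neq p$. If $\mathrm{char}(\k)=0$ and $r=|p|^{1/(p-1)}$, then $\Gamma_r$ has no element of prime order at all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
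The lower bound in \ref{eff1} is Proposition~\ref{prop:complexbound}. For the lower bound in \ref{eff2} we may assume that $\delta(F)<1$, because $|\zeta-1|\leq1$. After rescaling, $F=Hx+G$ with $\|F\|=\|Hx\|=1$ and $\|G\|=\delta(F)$. Take $t_i=x_i/x_0$, so that $K=K_0$. Then $|F_0(1,t)|=1$, and the map $f$ represented by $F$ satisfies
\[
|f^*t_i-t_i|=\frac{|G_i(1,t)-t_iG_0(1,t)|}{|F_0(1,t)|}\leq\delta(F).
\]
Lemmas~\ref{lem:gauss} and~\ref{lem:minkowski} give $\delta(F)\geq\ell(f)\geq|\zeta-1|$.

For the remaining assertions, let $\zeta\in\k$ be a primitive $D$-th root of unity, with $\zeta=\exp(2\pi i/D)$ if $\k=\C$. For $\kappa\in\k^*$, the tuple
\[
F=(x_0^d,\ \zeta x_0^{d-1}x_1+\kappa x_2^d,\ x_0^{d-1}x_2,\ \dots,\ x_0^{d-1}x_n)
\]
has no common factor, and $\|F\|\geq1$. It represents $(z_1,\dots,z_n)\mapsto(\zeta z_1+\kappa z_2^d,z_2,\dots,z_n)$, which has order $D$. Take $H=x_0^{d-1}$. Over $\C$ we have $|x_0^{d-1}x_1|\leq1/\sqrt d$ on the unit sphere, so $\delta(F)\leq|\zeta-1|/\sqrt d+|\kappa|$, where $|\zeta-1|<2\pi/D$. Over a non-Archimedean field, $\delta(F)\leq\max(|\zeta-1|,|\kappa|)$. In both cases it suffices to take $\kappa$ small.
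\end{proof}

\section{Obstructions to enlarging the neighbourhoods}\label{sec:examples}

Let $n\geq2$. To prove Theorem~\ref{thm:sharp}\ref{sharp2}, we permute thin slabs by translations, and approximate this permutation by Cremona transformations of the same order. The approximation combines shears with Runge's theorem, in the spirit of Anders\'en--Lempert theory \cite{AL92}. We say that rational maps converge locally uniformly on an open set $\Omega\subset\C^n$ if, on each compact subset of $\Omega$, they are eventually regular with values in $\C^n$ and converge uniformly.

\begin{lemma}\label{lem:runge}
Let $p\geq2$ and $R>0$. Let $I_{i,j}=I_{i,0}+c_{i,j}$, for $1\leq i\leq s$ and $j\in\Z/p\Z$, be pairwise disjoint bounded open intervals of $\R$. Put
\[
\Omega=\Big\{z\in\C^n\ \Big|\ |z_1|<R,\ \re z_2\in\bigcup_{i,j}I_{i,j}\Big\}.
\]
Let $\Phi\colon\Omega\to\Omega$ be the map that adds $c_{i,j+1}-c_{i,j}$ to $z_2$ when $\re z_2\in I_{i,j}$. Then there are $f_m\in\Bir(\p^n_\R)$ of order $p$ such that, for each $l\geq1$, the sequence $(f_m^l)_m$ converges to $\Phi^l$ locally uniformly on $\Omega$.
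\end{lemma}

\begin{proof}
All our maps will fix $z_3,\dots,z_n$, so we assume $n=2$ and write $(x,y)=(z_1,z_2)$. We use Runge's theorem in the following form. Let $O\subset\C$ be a finite disjoint union of convex open sets, each stable under conjugation. Then a locally constant function $O\to\R$ is a locally uniform limit of polynomials. Taking real parts of the coefficients, we may choose these polynomials to be real.

Let $\Delta=\{|x|<R\}$ and $Q_{i,j}=\{y\in\C\mid\re y\in I_{i,j}\}$. The rotation matrix of angle $\pi/p$ defines a real homography $\gamma$ of order $p$, whose orbits in $\p^1(\R)$ all have $p$ points. Choose $\xi_1,\dots,\xi_s\in\R$ such that the $ps$ points $\gamma^j(\xi_i)$ are distinct and finite, and put $\tau_i(x)=\xi_i+\kappa x$. For small $\kappa>0$, the sets $\Delta_{i,j}=\gamma^j\tau_i(\Delta)$ are pairwise disjoint discs in $\C$, stable under conjugation. The formula
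\[
h(x,y)=(\gamma^j\tau_i(x),\ y-c_{i,j})\qquad\text{for }(x,y)\in\Delta\times Q_{i,j}
\]
defines a biholomorphic map from $\Omega$ onto $\Omega'=\bigcup_{i,j}\Delta_{i,j}\times Q_{i,0}$. It satisfies $h\circ\Phi=g\circ h$, where $g(x,y)=(\gamma(x),y)$.

Choose $2\times2$ matrices $M_m(y)$ with entries in $\R[y]$ that converge locally uniformly on each $Q_{i,j}$ to a real matrix of the homography $\gamma^j\tau_i$. Choose $b_m\in\R[x]$ that converge locally uniformly on each $\Delta_{i,j}$ to $c_{i,j}$. For $m\gg0$ the polynomial $\det M_m$ is non-zero, and we define $h_m(x,y)=(x',y')$ by
\[
x'=M_m(y)\cdot x,\qquad y'=y-b_m(x'),
\]
where the matrix acts as a homography. This map lies in $\Bir(\p^2_\R)$, its inverse being given by $y=y'+b_m(x')$ and $x=M_m(y)^{-1}\cdot x'$. These formulas show that $h_m\to h$ locally uniformly on $\Omega$, and that $h_m^{-1}\to h^{-1}$ locally uniformly on $\Omega'$. Hence $f_m=h_m^{-1}gh_m$ has order $p$, and $f_m^l=h_m^{-1}g^lh_m$ converges to $h^{-1}g^lh=\Phi^l$ locally uniformly on $\Omega$.
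\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharp2}]
Since $\theta<\frac34$, there is an odd prime $p$ with
\[
\theta_p:=\frac1{p-1}\sum_{r=1}^{p-1}\frac{\max(r,p-r)}p=\frac{3p-1}{4p}>\theta .
\]
Let $\omega$ be the image of the normalised volume of $B$ under $z\mapsto\re z_2$. It is an absolutely continuous probability measure on $\R$. So there are pairwise disjoint compact intervals $L_1,\dots,L_{p-1}$ with $\omega(L_a)>\frac{\theta}{(p-1)\theta_p}$ for all $a$.

Let $M$ be a large integer. Cut $L_a$ into $M$ blocks of equal length. Cut each block into $p$ open intervals of equal length $w_a$, numbered $0,\dots,p-1$ from left to right. In each block of $L_a$, translate the interval numbered $i$ onto the one numbered $i+a$ modulo $p$. As $p$ is prime, this permutes the intervals of the block cyclically. We obtain a map $\Phi$ as in Lemma~\ref{lem:runge}, where $R$ is chosen with $|z_1|<R$ on $B$.

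Fix $l\in\{1,\dots,p-1\}$, and let $r_a\in\{1,\dots,p-1\}$ be the residue of $al$ modulo $p$. In each block of $L_a$, the map $\Phi^l$ translates the first $p-r_a$ intervals by $r_aw_a$, and the last $r_a$ intervals by $(r_a-p)w_a$. Let $S_a\subset L_a$ be the union, over all blocks, of the larger of these two families. Then
\[
\lim_{M\to\infty}\omega(S_a)=\frac{\max(r_a,p-r_a)}p\,\omega(L_a).
\]
This is clear for a measure with continuous density, and follows for $\omega$ by approximation in $L^1$. As $a$ varies, $r_a$ takes each value $1,\dots,p-1$ once. So the volume of
\[
B_l=\{z\in B\mid\re z_2\in S_1\cup\dots\cup S_{p-1}\}
\]
has a limit greater than $\theta$ as $M\to\infty$.

The map $\Phi^l-\id$ has size $O(1/M)$, and it is constant on each of the sets $\{z\in B\mid\re z_2\in S_a\}$. The distances between these sets are bounded below by a positive number independent of $M$. Hence $\Lip_{B_l}(\Phi^l-\id)=O(1/M)$. Moreover, the volume of the set of points of $B$ within distance $O(1/M)$ of $\k^n\setminus B$ tends to $0$. We can therefore fix $M$ such that, for every $l\in\{1,\dots,p-1\}$, there is a compact set $E_l\subset B_l$ with
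\[
\vol(E_l)>\theta,\qquad\Phi^l(E_l)\subset B,\qquad\Lip_{E_l}(\Phi^l-\id)<\eps .
\]

Let $f_m$ be given by Lemma~\ref{lem:runge}. It is defined over $\R$, hence over $\k$. The maps $f_m^l$ and their derivatives converge to those of $\Phi^l$, uniformly near $E_l$. By Remark~\ref{rmk:C1}, for $m\gg0$ each $f_m^l$ satisfies \eqref{eq:U} on $E_l$. Thus $U_B(\theta,\eps)$ contains the group $\langle f_m\rangle$ of order $p$.
\end{proof}

The same lemma shows that the Lipschitz condition in \eqref{eq:U} cannot be replaced by pointwise bounds on $f-\id$ and its derivative along $E$, no matter how close $\theta$ is to $1$.

\begin{example}
Let $\k=\R$ or $\k=\C$. Cut $[-m,m]$ into $2m^2$ intervals of length $1/m$, and exchange them in adjacent pairs. Lemma~\ref{lem:runge}, with $p=2$ and $R=m$, gives an involution $g_m\in\Bir(\p^n_\k)$ such that
\[
|g_m(z)-z|<\tfrac2m\qquad\text{and}\qquad\|Dg_m(z)-\id\|<\tfrac1m
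\]
for all $z\in\k^n$ with $|z|<m$, outside a set of Lebesgue measure at most $2^{-m}$. By the Borel--Cantelli lemma, $g_m(z)\to z$ and $Dg_m(z)\to\id$ for almost every $z\in\k^n$. So involutions can converge to the identity almost everywhere, although they cannot do so in the Euclidean topology.
\end{example}

\end{document}
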